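\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\zed}{\mathbb{Z}}
\newcommand{\uH}{\mathbb{H}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\cM}{\mathscr{M}}
\newcommand{\cN}{\mathscr{N}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Var}{\operatorname{Var}}

\title[Equidistribution of 3-torsion CM points]
{An elementary proof of the equidistribution of 3-torsion CM points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hough proved that the CM points of ideal classes of order 3 equidistribute on
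average over imaginary quadratic fields, with a power saving and far into the
cusp. We give a short, self-contained proof, in the same range and with error
terms at least as strong. The classes are parameterized by binary cubic forms,
and the sums over the four coefficients are replaced by integrals one at a time.
\end{abstract}

\maketitle

\section{Introduction}

For a fundamental discriminant $-D<0$, denote by $H_k(-D)$ the set of ideal
classes of exact order $k$ in $\bQ(\sqrt{-D})$. According to the heuristics of
Cohen and Lenstra \cite{CL}, this set has one element on average whenever $k>1$
is odd. For $k=3$ this is a theorem of Davenport and Heilbronn \cite{DH}.

An ideal class is also a homothety class of lattices in $\bC$, and so gives a
point of the modular surface, its CM point. Duke \cite{Duke} showed that the CM
points of the whole class group equidistribute for the measure
$\frac{3}{\pi}\frac{dx\,dy}{y^2}$ as $D\to\infty$. Hough \cite{Hough}
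conjectured that, on average over $D$, the same is true of $H_k(-D)$. The main
result of \cite{Hough} is a quantitative form of the case $k=3$, which holds up
to height $X^{\frac16-\epsilon}$ in the cusp for discriminants of size $X$.

We give a new proof of that result. It uses no Poisson summation, exponential
sum estimates or zeta functions, and it does not assume the Davenport--Heilbronn
theorem. The partial results of \cite{Hough} for $k>3$, and the question of
secondary terms, are not considered here.

\section*{Notation and conventions}

The parameter $X$ is large. Implied constants may depend on the test functions
and on $\epsilon>0$, whose value may change from line to line. We write
$e(t)=e^{2\pi it}$, and $\omega(q)$ for the number of primes dividing $q$. Points
of the upper half plane $\uH$ are written $z=x+iy$. We put
$\Gamma=\mathrm{SL}_2(\zed)$ and let $\Gamma_\infty$ be the stabilizer of
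$\infty$.

The mean of a periodic function $\rho$ is $\overline{\rho}$. If $\rho(a,b,c,n)$
is periodic on $\zed^4$, then $\rho(a,b,c)$, $\rho(a,b)$ and $\rho(a)$ denote its
means over the omitted variables.

\section{Precise statement of results}

Fix one of the residue classes $3\bmod 4$, $4\bmod 16$, $8\bmod 16$, and call its
modulus $m$. Let $\cD$ consist of the positive integers in this class which are
not divisible by the square of an odd prime. The three choices together account
for all negative fundamental discriminants $-D$. The one treated in detail in
\cite{Hough} is $8\bmod16$, that is, $D=4d$ with $d\equiv2\bmod4$ square-free.

An ideal $\fa$ of the ring of integers $\cO\subset\bQ(\sqrt{-D})$ is
\emph{primitive} if no rational prime divides it. By the classical dictionary,
the primitive ideals are the lattices
\begin{equation}\label{dictionary}
 \fa=A(\zed+z\zed),\qquad z=\frac{B+i\sqrt D}{2A},
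\end{equation}
where $A>0$, $B$, $C$ are integers with $4AC-B^2=D$. The ideal determines
$A=N\fa$ and determines $z$ modulo $1$. The resulting point
$z_\fa\in\Gamma_\infty\backslash\uH$ is its Heegner point. The Heegner points
belonging to one ideal class form the $\Gamma$-orbit of the CM point of that
class. Let $P_3(-D)$ be the set of primitive ideals whose class has order $3$.

Fix a non-negative, non-zero $\phi\in C_c^\infty(\bR^+)$ and put
$\cN=\sum_{D\in\cD}\phi(D/X)$.

\begin{theorem}\label{main}
Let $K$ be continuous and of compact support on $\Gamma_\infty\backslash\uH$, and
fix $\epsilon>0$. As $X\to\infty$, uniformly in $1\le T\le X^{\frac16-\epsilon}$,
\[
 \frac1\cN\sum_{D\in\cD}\phi\Big(\frac DX\Big)\sum_{\fa\in P_3(-D)}
 K\Big(\Re z_\fa,\frac{\Im z_\fa}{T}\Big)
 =\int_{\Gamma_\infty\backslash\uH}K\Big(x,\frac yT\Big)\frac3\pi\frac{dx\,dy}{y^2}
 +o\Big(\frac1T\Big).
\]
\end{theorem}

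The integral is a constant multiple of $1/T$, so this is
\cite[Theorem 2.1]{Hough}. Equidistribution on the modular surface corresponds
to $T=1$. The version with power saving error terms is Theorem
\ref{quantitative} below.

A related problem concerns the shapes of cubic fields. Their equidistribution was
proved by Terr \cite{Terr}, and more simply by Bhargava and Harron \cite{BH}, for
a fixed region and without a rate. Power savings in the corresponding spectral
Weyl sums were obtained by Hough \cite{HoughShape} and by Hough and Lee
\cite{HL} using twisted Shintani zeta functions. Closest to our starting point is
the work of Bhargava and Varma \cite{BV}, who reprove the Davenport--Heilbronn
theorem from Eisenstein's correspondence between 3-torsion classes and binary
cubic forms.

\section{Discussion of method}

As in \cite{Hough}, the object to be estimated is the Weyl sum
\[
 \cS=\sum_{D\in\cD}\phi\Big(\frac DX\Big)\sum_{\fa\in P_3(-D)}
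 e(f\Re z_\fa)\,\psi\Big(\frac{\Im z_\fa}{T}\Big),
 \qquad f\in\zed,\quad\psi\in C_c^\infty(\bR^+).
\]

\begin{theorem}\label{quantitative}
Uniformly in $f\in\zed$ and $1\le T\le X^{\frac16}$,
\[
 \frac{\cS}{\cN}=\delta_{f=0}\,\frac{3}{\pi T}\int_0^\infty\psi(y)\frac{dy}{y^2}
 +O\Big((1+|f|T)^{\frac12}X^{-\frac18+\epsilon}T^{-\frac74}\Big)
 +O\Big(X^{-\frac14+\epsilon}T^{\frac12}\Big).
\]
\end{theorem}

The first error is
$O((1+|f|)^{\frac12}X^{-\frac18+\epsilon}T^{-\frac54})$ and the second is
$O(X^{-\frac16+\epsilon})$. These are the error terms of
\cite[Theorem 3.1]{Hough}, which is therefore included.

\begin{proof}[Deduction of Theorem \ref{main}]
For fixed $f$ and $\psi$, both errors are $o(1/T)$ in the range of Theorem
\ref{main}. Choose $\psi_0\in C_c^\infty(\bR^+)$, non-negative and equal to $1$
on a neighborhood of the heights in the support of $K$. For any $\eta>0$ there
is a finite sum of functions $e(fx)\psi(y)$ which differs from $K$ by at most
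$\eta\psi_0(y)$. By Theorem \ref{quantitative} for $\psi_0$, the difference
contributes $O(\eta/T)$ to each side.
\end{proof}

The proof in \cite{Hough} counts solutions of a norm equation for $\fa^3$.
Solving that equation for the discriminant introduces a congruence to a variable
modulus, which is analyzed by Poisson summation, Weil's bound and Mellin
inversion. The square-free sieve is then a separate argument in two cases, one of
which uses the Davenport--Heilbronn theorem.

We use instead the coefficients $(a,b,c,n)$ of a binary cubic form. The norm
equation becomes an identity, and the variables run freely over a box whose
shortest side is about $X^{\frac14}T^{-\frac32}$. This explains the range
$T\le X^{\frac16}$. What remains is the square-free condition on $D$, and three
observations dispose of it.

\begin{enumerate}
\item We sieve in the longest variable $n$ alone. The norm $A=b^2-ac$ does not
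involve $n$, so the few primes dividing $2A$ can be sieved exactly. These include
all primes at which the form has a triple root.
\item The density left by the sum over $n$ is, in each remaining variable in
turn, a combination of residue classes of total weight $O(X^\epsilon)$. It can be
summed with no further truncation.
\item If $q^2\mid D$ and $(q,2A)=1$, then after a translation the map
$z\mapsto z/q$ gives an integral form of discriminant $D/q^2$ whose first
coefficient is a multiple of $q$. One upper bound for the number of forms then
controls the whole tail of the sieve, at every height.
\end{enumerate}

Several ingredients are known, although we prove all that we use. Proposition
\ref{global} is Eisenstein's correspondence \cite{Eis}, in the form given by
Bhargava \cite[Theorem 13]{Bh}. Proposition \ref{count} combines Davenport's
bound for classes of cubic forms \cite{Dav} with the standard bound for orbit
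points above a given height, also used in \cite{Hough}. Averaging over
fundamental domains and slicing by the first coefficient are used in \cite{BST}.
The idea behind (1) is that of Ekedahl's sieve \cite{Ek}. The substitution in (3)
is the familiar way of lowering the discriminant of a cubic form, see
\cite[\S3]{BST} and \cite{Chan}, and the recovery of $q$ by a divisor bound has a
counterpart in \cite[\S7]{Hough}.

\section{Parameterization}

A \emph{form} is a real binary cubic $F=au^3+3bu^2v+3cuv^2+nv^3$, identified with
$(a,b,c,n)\in\bR^4$. It is \emph{integral} if it lies in $\zed^4$. Its Hessian is
$Au^2+Buv+Cv^2$, where
\[
 A=b^2-ac,\qquad B=bc-an,\qquad C=c^2-bn,
\]
and we put
\begin{equation}\label{disc}
 D=4AC-B^2=3b^2c^2-4ac^3+(6abc-4b^3)n-a^2n^2.
\end{equation}
Expanding verifies the identities
\begin{gather}
 Ac=Bb-Ca,\qquad An=Bc-Cb,\label{recurrence}\\
 G^2+a^2D=4A^3,\qquad\text{where }G=a^2n-3abc+2b^3.\label{syzygy}
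\end{gather}
Let $V\subset\bR^4$ be the open set on which $D>0$.

\begin{lemma}\label{coordinates}
The map sending $(\alpha,z)$ to $F=\Re\big(\alpha(u+zv)^3\big)$, that is, to
\[
 (a,b,c,n)=\Re(\alpha,\alpha z,\alpha z^2,\alpha z^3),
\]
is a diffeomorphism $\bC^\times\times\uH\to V$. The Hessian of $F$ is
$A|u+zv|^2$, and
\[
 A=|\alpha|^2y^2,\qquad D=4A^2y^2,\qquad z=\frac{B+i\sqrt D}{2A}.
\]
With $\theta=\arg\alpha$, Lebesgue measure on $V$ is
$dF=\frac14\,dD\,d\theta\,\frac{dx\,dy}{y^2}$.
\end{lemma}

\begin{proof}
Substitution gives $(A,B,C)=|\alpha|^2y^2(1,2x,|z|^2)$. Conversely, if $D>0$ then
$A\ne0$, and by \eqref{recurrence} the sequence $a,b,c,n$ satisfies a linear
recurrence with characteristic polynomial $At^2-Bt+C$. The roots are $z$ and
$\bar z$ with $z\in\uH$, so the sequence is $\Re(\alpha z^j)$ for a unique
$\alpha\neq0$.

The Jacobian of $\frac12(\alpha z^j+\bar\alpha\bar z^j)$, $0\le j\le3$, with
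respect to $\alpha,\bar\alpha,z,\bar z$ is a confluent Vandermonde determinant of
modulus $2^{-4}|\alpha|^2|z-\bar z|^4=|\alpha|^2y^4$. Passing to real coordinates
multiplies this by $4$. Thus $dF=4|\alpha|^3y^4\,d|\alpha|\,d\theta\,dx\,dy$,
and $D=4|\alpha|^4y^6$ gives the last claim.
\end{proof}

A matrix $\gamma\in\Gamma$ with bottom row $(r,s)$ acts by
$(\alpha,z)\mapsto(\alpha(rz+s)^3,\gamma z)$. By the lemma, this applies the same
unimodular substitution in $u,v$ to $F$ and to its Hessian, and it preserves $D$.
These are polynomial identities, so they hold on all of $\bR^4$. The action
preserves $\zed^4$. The \emph{translations} $z\mapsto z+h$, $h\in\zed$, fix
$a,A,D,y$ and add $2Ah$ to $B$.

\begin{proposition}\label{global}
Let $D\in\cD$, $D>4$, and let $(A,B,C)$ and $\fa$ be as in \eqref{dictionary}. If
$\fa^3$ is principal, exactly two integral forms $\pm F$ have Hessian $(A,B,C)$.
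Otherwise there are none.
\end{proposition}

\begin{proof}
Put $\ell(w)=2\Im w/\sqrt D$ and $\alpha=2\xi/(i\sqrt D)$. By Lemma
\ref{coordinates}, the real forms with this Hessian are
$(\ell(\xi z^j))_{0\le j\le3}$, where $\xi\in\bC$ and $|\xi|^2=A^3$. The numbers
$1,z,z^2,z^3$ span over $\zed$ the fractional ideal $\Lambda=(\fa/A)^3$, of norm
$A^{-3}$. So the form is integral if and only if $\ell(\xi\Lambda)\subset\zed$.

Write $\cO=\zed+\tau\zed$ with $\tau=(D+i\sqrt D)/2$. For $w=s+t\tau$ with $s,t$
real, we have $\ell(w)=t$ and $\ell(\tau w)=s+Dt$. Hence $w\in\cO$ exactly when
both are integers. Since $\tau\Lambda\subset\Lambda$, the form is integral if and
only if $\xi\Lambda\subset\cO$. The condition $|\xi|^2=A^3$ says that these two
lattices have the same covolume. The integral forms therefore correspond to the
$\xi$ with $\xi\Lambda=\cO$, that is, to the generators of $\Lambda^{-1}$. The
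units of $\cO$ are $\pm1$.
\end{proof}

Next we describe the local conditions. For odd $p$, let $\beta_p$ be the
indicator function on $\zed^4$ of the condition $p^2\mid D$. Let $\beta_2$
indicate that $D$ lies outside the chosen class modulo $m$.

\begin{proposition}\label{local}
Let $p$ be odd and $\nu_p=2p^{-2}-p^{-3}$. For fixed $a,b,c$, the solutions $n$
of $p^2\mid D$, and the mean $\beta_p(a,b)$, are as follows.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l|c}
 &\text{solutions }n&\beta_p(a,b)\\ \hline
 p\nmid a&1+\big(\frac Ap\big)\text{ classes mod }p^2\text{ if }p\nmid A;\
   \text{one class mod }p\text{ if }p\mid A&\nu_p\\
 p\mid a,\ p\nmid b&\text{one class mod }p^2&p^{-2}\\
 p\,\|\,a,\ p\mid b&\text{all if }p\mid c;\ \text{none if }p\nmid c&p^{-1}\\
 p^2\mid a,\ p\mid b&\text{all}&1
\end{array}
\]
Moreover,
\[
 \beta_p(a)=\nu_p+(p^{-1}-p^{-2})\one_{p^2\mid a},\qquad
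 1-\overline{\beta_p}=(1-p^{-2})^2,\qquad 1-\overline{\beta_2}=\frac{3}{2m}.
\]
\end{proposition}

\begin{proof}
If $p\nmid a$, then by \eqref{syzygy} the condition is $G^2\equiv4A^3\bmod p^2$.
Here $G$ runs through all residues with $n$, and $A$ runs through all residues
with $c$. This gives the first row. If $p\mid a$, then \eqref{disc} is linear in
$n$ modulo $p^2$. The coefficient of $n$ is a unit when $p\nmid b$, while
$D\equiv-4ac^3$ when $p\mid b$. This gives the other rows. Averaging over $b$ and
then $a$ gives the formulas for odd $p$.

We have $D\equiv3\bmod4$ exactly when $B=bc-an$ is odd, which has density
$\frac38$. In the other two classes $-D$ is not a square modulo $16$. So $B$ is
even and $A,C$ are not both even, and the Hessian is $u^2$, $v^2$ or $(u+v)^2$
modulo $2$. These are permuted transitively by $\Gamma$, so one third of the
solutions modulo $16$ have $A$ even. For those, \eqref{syzygy} forces $a$ to be
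even, and then $b$ is even. Conversely, if $a=2a'$ and $b=2b'$, then $A$ is even
and
\[
 -D/4\equiv(a'n+b'c)^2+2a'c\pmod4.
\]
This takes a prescribed value $2$ or $3$ exactly when $a'$ and $c$ are odd and
$n$ has the appropriate parity. The density is
$3\cdot\frac14\cdot\frac18=\frac3{32}$.
\end{proof}

The sieve will require one upper bound.

\begin{proposition}\label{count}
For all $Y,\eta>0$, the number of integral forms with
\[
 a\ne0,\qquad0<D\le Y,\qquad-\tfrac12<x\le\tfrac12,\qquad y\ge\eta
\]
is $O(Y/\eta)$.
\end{proposition}

\begin{proof}
Consider first those with $t\le y<2t$, where $t\ge\frac12$. If there are any,
then $1\le|a|\le|\alpha|\le M$, where $M=Y^{\frac14}t^{-\frac32}$. Their
translates by integers $0\le h<t$ are all distinct and have $|z|\le4t$. The
coefficients of the translates are thus bounded by $M(4t)^j$, $0\le j\le3$. This
box contains $O(M^4t^6)=O(Y)$ integer points, so we started with $O(Y/t)$ forms.
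Summing over $t=2^i\eta$ settles the case $\eta\ge\frac12$.

Next, the integral forms with $0<D\le Y$ fall into $O(Y)$ orbits under $\Gamma$.
Indeed, each orbit contains a form with $-\frac12<x\le\frac12$ and $y\ge\frac12$,
and we have just counted those with $a\ne0$. If $a=0$, then $A=b^2\neq0$, and
$|B|\le A$ gives $|c|\le|b|$. Also $b^4\le D\le Y$. By \eqref{disc} there are
$O(Y/|b|^3)$ choices of $n$ for each $b,c$, and the sum over $b,c$ is $O(Y)$.

It remains to show that an orbit contributes $O(1/\eta)$ forms when
$\eta<\frac12$. Take a representative $F_0$ with $y_0\ge\frac12$. A form
$\gamma F_0$ with $-\frac12<x\le\frac12$ is determined by the bottom row $(r,s)$
of $\gamma$, and $y\ge\eta$ means $|rz_0+s|\le R$, where
$R=(y_0/\eta)^{\frac12}$. Two rows have $r=0$. The others have
$1\le|r|\le R/y_0$, which forces $R\ge\frac12$ and leaves $O(R)$ choices of $s$
for each $r$. Their number is $O(R^2/y_0)=O(1/\eta)$.
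\end{proof}

\section{Function notation and properties}

From now on $1\le T\le X^{\frac16}$. Fix a non-negative
$\sigma\in C_c^\infty(\bR)$ of integral $1$, and set
\begin{equation}\label{partition}
 \kappa(x)=\int_{x/T}^{(x+1)/T}\sigma(t)\,dt,\qquad\text{so that}\qquad
 \sum_{h\in\zed}\kappa(x+h)=1.
\end{equation}
This weight spreads each Heegner point over about $T$ translates. Define on $V$,
and extend by zero to $\bR^4$,
\[
 U(F)=\phi\Big(\frac DX\Big)\psi\Big(\frac yT\Big)\kappa(x),\qquad
 W(F)=U(F)e(fx).
\]
Put $I(a,b,c)=\int_\bR W(a,b,c,n)\,dn$. Write $\partial_0,\dots,\partial_3$ for
the derivatives in $a,b,c,n$, and
\[
 L_j=X^{\frac14}T^{j-\frac32},\qquad\text{so that}\qquad
 1\le L_0\le L_1\le L_2\le L_3,\qquad L_0L_3=L_1L_2=X^{\frac12}.
\]

\begin{lemma}\label{weight}
On the support of $U$, the coefficients $a,b,c,n$ are $O(L_0),\dots,O(L_3)$
respectively, and $A\asymp X^{\frac12}/T$. Uniformly in $f$, for $a>0$ and
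$0\le j\le2$,
\[
 \int_\bR|\partial_3W|\,dn\ll\frac{1+|f|T}{T},\qquad I\ll\frac{L_3}{T},\qquad
 \partial_jI\ll\frac{X^{\frac12}}{TaL_j}.
\]
\end{lemma}

\begin{proof}
The map $(\alpha,z)\mapsto(L_0\alpha,Tz)$ multiplies the coefficients by
$L_0,\dots,L_3$ and multiplies $D$ by $X$. It pulls $TU$ back to
$\phi(D)\psi(y)\int_0^1\sigma(x+t/T)\,dt$. This function is supported in a fixed
compact subset of $V$, and its derivatives are bounded independently of $T$. The
claims about the support follow, using $A=\sqrt D/(2y)$. It also follows that on
the support $U\ll1/T$ and $x\ll T$, and that each application of $\partial_j$
improves these bounds by a factor $1/L_j$. This gives the first two estimates.

For the third, note that $x=(bc-an)/(2A)$ is linear in $n$, so that
$2\pi if\,e(fx)=-\frac{2A}{a}\partial_3e(fx)$. One integration by parts gives
\[
 \partial_jI=\int_\bR\Big(\partial_jU+\frac{2A}{a}\,\partial_3(U\partial_jx)\Big)
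 e(fx)\,dn\ll\frac{L_3}{TL_j}+\frac{X^{\frac12}}{TaL_j}.
\]
The second term dominates since $a\ll L_0$.
\end{proof}

For a periodic function $\rho$ on $\zed$, let $\|\rho\|$ be the infimum of
$\sum|\lambda_i|$ over all finite representations
$\rho=\sum\lambda_i\one_{P_i}$, where the $P_i$ are residue classes to arbitrary
moduli. This is subadditive, $\|1\|=1$, and $\|\rho\|$ is at most the sum of
$|\rho|$ over a period. Two residue classes meet in a residue class or not at
all, so $\|\rho\rho'\|\le\|\rho\|\,\|\rho'\|$.

\begin{lemma}\label{summation}
If $g$ has compact support in $\bR$ and finite total variation $\Var g$, then
\[
 \Big|\sum_{n\in\zed}\rho(n)g(n)-\overline\rho\int_\bR g\,\Big|\le\|\rho\|\Var g.
\]
\end{lemma}

\begin{proof}
It is enough to treat one residue class, say modulo $h$. The difference between
$g(n)$ and $\frac1h\int_n^{n+h}g$ is at most the variation of $g$ on $[n,n+h]$.
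Now sum over $n$ in the class.
\end{proof}

Let $\chi=\prod_{p\le X}(1-\beta_p)$. This function is periodic on $\zed^4$. On
the support of $U$, where $0<D\ll X$, it is the indicator of $D\in\cD$.

\begin{lemma}\label{norms}
For integers $1\le a\le X$ and $b$, each of the functions
\[
 \chi(a,b,\cdot),\qquad\chi(a,\cdot),\qquad\chi(\cdot)
\]
has norm $O(X^\epsilon)$. Also $\overline\chi=\frac{96}{\pi^4m}+O(X^{-1})$.
\end{lemma}

\begin{proof}
By the Chinese remainder theorem, averaging over a variable commutes with the
product over $p$. The factor at $2$ has norm at most $16$. For odd $p$,
Proposition \ref{local} shows that $\beta_p(a,b,\cdot)$ and $\beta_p(a,\cdot)$
have period $p$. If $p\nmid a$, each has norm at most $p\nu_p\le2/p$. If
$p\mid a$, each is a non-negative combination of $1$ and $\one_{p\zed}$, and so
has norm at most $1$. The formula for $\beta_p(a)$ gives
$\|\beta_p(\cdot)\|\le2/p$. All three norms are therefore at most
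\[
 16\cdot2^{\omega(a)}\prod_{p\le X}\Big(1+\frac2p\Big)\ll X^\epsilon.
\]
The value of $\overline\chi$ follows from $\prod_{p>2}(1-p^{-2})=8/\pi^2$.
\end{proof}

\section{Proof of Theorem \ref{quantitative}}

\subsection{Global parameterization}

Only ideals of norm $A\asymp X^{\frac12}/T$ receive a non-zero weight in $\cS$,
so that $4<A<D/4$ for large $X$. A primitive principal ideal has norm $1$ or at
least $D/4$. We may therefore sum over all primitive $\fa$ with $\fa^3$
principal. The corresponding forms have $a\ne0$. Indeed, if $a=0$ then
$A=b^2$ divides $D$ by \eqref{disc}, whereas no square greater than $4$ divides
an element of $\cD$. Insert \eqref{partition}, apply Proposition \ref{global},
and choose from $\pm F$ the form with $a>0$. This gives
\begin{equation}\label{unfolded}
 \cS=\sum_{a\ge1}\ \sum_{b,c,n\in\zed}\chi(a,b,c,n)\,W(a,b,c,n).
\end{equation}
Define a main term, and for $Z>0$ a sieving error term, by
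\[
 \cM=\sum_{a\ge1}\sum_{b,c\in\zed}\chi(a,b,c)\,I(a,b,c),\qquad
 \cE(Z)=\sum_{\substack{F\in\zed^4\\a\ge1}}|U(F)|
 \sum_{\substack{q>Z,\ q^2\mid D\\(q,2A)=1}}1.
\]
They are estimated in Section \ref{main_section} and Section
\ref{sieve_section} respectively.

\begin{proposition}\label{main_term}
Uniformly in $f$,
\[
 \cM=\delta_{f=0}\,\frac{24}{\pi^3m}\frac XT\int_0^\infty\phi(t)\,dt
 \int_0^\infty\psi(y)\frac{dy}{y^2}+O\big(X^{\frac34+\epsilon}T^{\frac12}\big).
\]
\end{proposition}

\begin{proposition}\label{error_term}
For all $Z>0$ we have $\cE(Z)\ll X^{1+\epsilon}/(TZ)$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{quantitative}]
Let $0<Z\le X$. Fix $a,b,c$ in \eqref{unfolded} such that $W(a,b,c,\cdot)$ is not
identically zero. This fixes $A$, and $1\le A\le X$. As functions of $n$,
\[
 \chi=\sum_q\mu(q)\,\chi^*\beta_q,\qquad
 \chi^*=\prod_{p\mid2A}(1-\beta_p),\qquad\beta_q=\prod_{p\mid q}\beta_p,
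\]
where $q$ runs over the square-free products of primes $p\le X$ not dividing
$2A$. By Proposition \ref{local},
$\|\chi^*\|\le16\cdot3^{\omega(A)}\ll X^\epsilon$, and $\beta_q$ is the indicator
of at most $2^{\omega(q)}$ classes modulo $q^2$.

For $q\le Z$, Lemmas \ref{weight} and \ref{summation} give
\[
 \sum_n\chi^*\beta_qW=\overline{\chi^*\beta_q}\;I
 +O\Big(X^\epsilon\,\frac{1+|f|T}{T}\Big),
\]
the mean being taken in $n$. For $q>Z$ we bound the sum on the left by its
contribution to $\cE(Z)$, and we note that
\[
 \sum_{q>Z}\overline{\chi^*\beta_q}\;|I|
 \ll\frac{L_3}{T}\sum_{q>Z}\frac{2^{\omega(q)}}{q^2}
 \ll\frac{X^\epsilon L_3}{TZ}.
\]
Now $\sum_q\mu(q)\overline{\chi^*\beta_q}=\chi(a,b,c)$, and the number of triples
$a,b,c$ is $O(L_0L_1L_2)=O(X/L_3)$. Hence
\[
 \cS-\cM\ll\frac{X^{1+\epsilon}}{T}\Big(\frac{(1+|f|T)Z}{L_3}+\frac1Z\Big)+\cE(Z).
\]
Take $Z=(L_3/(1+|f|T))^{\frac12}$. By Proposition \ref{error_term}, the right
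side is
\[
 \ll(1+|f|T)^{\frac12}X^{\frac78+\epsilon}T^{-\frac74}.
\]
Finally, M\"obius inversion over odd $q\ll X^{\frac12}$ and Lemma
\ref{summation} give
\[
 \cN=\frac{8X}{\pi^2m}\int_0^\infty\phi(t)\,dt+O(X^{\frac12}).
\]
The theorem follows on inserting Proposition \ref{main_term} and dividing by
$\cN$.
\end{proof}

\subsection{Evaluation of main term}\label{main_section}

\begin{proof}[Proof of Proposition \ref{main_term}]
We apply Lemma \ref{summation} in $c$, then $b$, then $a$. The norms are bounded
by Lemma \ref{norms} and the variations by Lemma \ref{weight}.

The variation of $I$ in $c$ is $O(X^{\frac12}/(Ta))$. After summing over
$b\ll L_1$ and $1\le a\ll L_0$, the error in the first step is
$O(X^{\frac12+\epsilon}L_1/T)$. The variation of $\int I\,dc$ in $b$ is
$O(X^{\frac12}L_2/(Ta))$, so the error in the second step is
$O(X^{\frac12+\epsilon}L_2/T)$. We are left with
\[
 \sum_{a\ge1}\chi(a)J(a),\qquad J(a)=\iint I(a,b,c)\,db\,dc.
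\]
Here $J(a)$ and $aJ'(a)$ are both $O(X^{\frac12}L_3/T)$ for $a>0$, and $J$
vanishes unless $a\ll L_0$. So $\int_0^1|J|$ and the variation of
$J\one_{[1,\infty)}$ are $O(X^{\frac12+\epsilon}L_3/T)$. Since
$X^{\frac12}L_3/T=X^{\frac34}T^{\frac12}$, the three steps give
\[
 \cM=\overline\chi\int_{a>0}W\,dF+O\big(X^{\frac34+\epsilon}T^{\frac12}\big).
\]
In the coordinates of Lemma \ref{coordinates}, the condition $a>0$ is
$|\theta|<\frac\pi2$. Therefore
\[
 \int_{a>0}W\,dF=\frac\pi4\cdot X\int_0^\infty\phi(t)\,dt\cdot
 \frac1T\int_0^\infty\psi(y)\frac{dy}{y^2}\cdot\int_\bR\kappa(x)e(fx)\,dx.
\]
By \eqref{partition} the last integral equals $\int_0^1e(fx)\,dx=\delta_{f=0}$.
It remains only to insert the value of $\overline\chi$ from Lemma \ref{norms}.
\end{proof}

\section{The sieving error term}\label{sieve_section}

\begin{proof}[Proof of Proposition \ref{error_term}]
By \eqref{partition}, the translates of a form have total weight $O(1)$. It is
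thus enough to count pairs $(q,F)$, with $q>Z$ and $F$ an integral form taken up
to translation, such that
\[
 q^2\mid D,\qquad(q,2A)=1,\qquad0<D\ll X,\qquad y\gg T,\qquad1\le a\ll X^{\frac14}.
\]
Since $(q,2A)=1$, we can translate $F$ so that $q\mid B$. A further translation
by a multiple of $q$ arranges that $-\frac q2<x\le\frac q2$. From $4AC=D+B^2$ we
get $q^2\mid C$. The identities \eqref{recurrence} then give $q\mid c$ and
$q^2\mid n$. Hence
\[
 F'=\Big(qa,\ b,\ \frac cq,\ \frac n{q^2}\Big)
\]
is integral. Its coordinates in Lemma \ref{coordinates} are $(q\alpha,z/q)$, so
\[
 D'=\frac{D}{q^2},\qquad-\frac12<x'\le\frac12,\qquad y'=\frac yq.
\]
The pair $(q,F')$ determines $F$. Given $F'$, there are $O(X^\epsilon)$
possibilities for $q$, because $q$ divides the first coefficient of $F'$, which
is a positive integer of size $O(X)$. By Proposition \ref{count}, the number of
pairs with $Q<q\le2Q$ is therefore
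\[
 \ll X^\epsilon\,\frac{X/Q^2}{T/Q}=\frac{X^{1+\epsilon}}{TQ}.
\]
Summing over $Q=2^iZ$, $i\ge0$, completes the proof.
\end{proof}

\end{document}
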